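\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}

\begin{document}
\title{Flip Distance Between Triangulations of a Point-Set is
Hard to Approximate Within $n^{1-\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finding the smallest number of flips that turns one triangulation into another
is NP-hard, and for point sets it is APX-hard. The known hardness results leave
room for a factor-2 approximation. We prove that for every $\eps>0$ it is
NP-hard to approximate the flip distance within a factor of $n^{1-\eps}$, both
for (1) polygons with holes on $n$ vertices and for (2) sets of $n$ points in
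general position. The exponent is best possible, since a factor of $O(n)$ can
be achieved in polynomial time.
\end{abstract}

\section{Introduction}
When two adjacent triangles of a triangulation make up a convex quadrilateral,
their common edge can be exchanged for the other diagonal. This exchange is a
\emph{flip}. Any two triangulations of a set of $n$ points, or of a polygonal
region with $n$ vertices, are connected by $O(n^2)$ flips, and the length of a
shortest connecting sequence is their \emph{flip distance}. We assume throughout
that input points are in general position, meaning that no three are collinear.

Lubiw and Pathak~\cite{LP} showed that deciding whether the flip distance is at
most a given number is NP-complete for polygons with holes and for point sets.
Here we ask how well the distance can be approximated in these two settings.

Our main result is that in both settings it is NP-hard even to distinguish
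distance at most $n^{1+\eps}$ from distance at least $n^{2-\eps}$. Thus, unless
$\mathrm{P}=\mathrm{NP}$, there is no constant-factor approximation, and the
ratio $O(n)$ of a simple algorithm is optimal up to a factor of $n^{\eps}$.

\subsection{Flip distance and approximation}
For a convex polygon, flip distance is the same as rotation distance between
binary trees, and the work of Sleator, Tarjan and Thurston~\cite{STT} yields a
factor-2 approximation. For point sets, Hanke, Ottmann and Schuierer~\cite{HOS}
bounded the distance by the number of crossings between the two triangulations,
which gives a factor of $O(n)$.

The strongest earlier inapproximability result that we know of is due to
Pilz~\cite{Pilz}, who proved APX-hardness for point sets. His reduction carries
over the hardness of approximating vertex cover, and so excludes constant ratios
below 2 under the Unique Games Conjecture. A recent preprint~\cite{VC} announces
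the same threshold for vertex cover assuming only $\mathrm{P}\ne\mathrm{NP}$.
As vertex cover has a factor-2 approximation, this route stops at 2.

\subsection{Special cases and related work}
Exact computation is now known to be hard on narrower classes of inputs.
Aichholzer, Mulzer and Pilz~\cite{AMP} proved NP-completeness for simple
polygons, and Dorfer~\cite{Dorfer} recently proved it for convex polygons. Our
result does not apply to these two classes. On the positive side, the problem
is fixed-parameter tractable in the distance~\cite{KSX,FLMW}.

The quadratic upper bound on the distance goes back to Lawson~\cite{Lawson}. We
use the following standard version, obtained by flipping both triangulations to
a constrained Delaunay triangulation~\cite{BE}; see also~\cite{KT}.

\begin{fact}\label{fact:constrained}
Suppose that two triangulations of a set of $h$ points both contain a set $F$ of
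edges. In polynomial time one can find a sequence of $O(h^2)$ flips between them
that never removes an edge of $F$.
\end{fact}

Several ingredients of our proof come from earlier work. Hurtado, Noy and
Urrutia~\cite{HNU} showed that two facing reflex chains, called a \emph{channel}
in~\cite{LP}, can force quadratically many flips. We use their method of
following the order of the triangles along a line between the chains. It is
folklore that one extra vertex that sees both chains, a \emph{cap}, makes the
cost linear. The reductions in~\cite{LP,Pilz} encode a disjunction by offering a
cap at either end. Pilz also let the lines of sight of different channels cross,
and showed that points outside a thin region around a channel do not help to
transform it. Our intermediate problem is in the spirit of the constraint logic
of Hearn and Demaine~\cite{HD}, although we use no result about it. The new
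step is to use a channel as a bit of memory that controls whether
\emph{other} channels can reach their caps.

\section{Triangulations of polygonal regions}

\begin{theorem}\label{thm:region}
Fix $0<\eps<1/2$. Given two triangulations of a polygon with holes that has $n$
vertices, it is NP-hard to distinguish flip distance at most $n^{1+\eps}$ from
flip distance at least $n^{2-\eps}$. Consequently, for every $\eps>0$,
approximating the flip distance within a factor of $n^{1-\eps}$ is NP-hard.
\end{theorem}

\subsection{Proof idea}
Consider a channel made of two tiny horizontal chains of $m$ edges each, one
above the other. Each chain edge has a triangle on the side facing the other
chain. The channel stores 1 if all the upper triangles lie to the left of all
the lower ones, and 0 if they lie to the right. Changing the stored bit takes
$O(m)$ flips with a cap, and about $m^2$ flips without one.

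An edge that passes between the chains with positive slope forces the bit to
be 1, and one with negative slope forces it to be 0
(Figure~\ref{fig:switch}). We therefore place the cap of a channel behind some
other channels, so that it can be used only when these store prescribed bits.
From a 3SAT formula we build a system of channels in which one particular bit
can be changed using caps alone if and only if the formula is satisfiable. We
then make $m$ much larger than the formula.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.62]
\foreach \s in {0,8,16}{
 \begin{scope}[xshift=\s cm]
  \draw[dotted] (-3,0)--(3,0);
  \foreach \x in {-2,2}{\foreach \y in {-2,2}{\fill (\x,\y) circle (2.5pt);}}
  \fill (0,1) circle (3.5pt) node[above]{$A_t$};
  \fill (0,-1) circle (3.5pt) node[below]{$B_t$};
 \end{scope}}
\draw[thick] (0,1)--(-2,-2) (0,-1)--(2,2);
\draw[dashed] (-1.8,-3)--(1.8,3);
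\draw[thick] (8,1)--(11.8,0)--(8,-1);
\fill (11.8,0) circle (2.5pt) node[above]{cap};
\draw[thick] (16,1)--(18,-2) (16,-1)--(14,2);
\draw[dashed] (17.8,-3)--(14.2,3);
\node at (0,-3.8){value 1};
\node at (8,-3.8){being toggled};
\node at (16,-3.8){value 0};
\end{tikzpicture}
\caption{The channel of a switch $t$. The points $A_t,B_t$ stand for tiny
chains, and each solid segment for a fan of $m$ triangles. A dashed segment is
part of an edge from another channel to its cap.}
\label{fig:switch}
\end{figure}

We first describe the system without geometry. A \emph{switch} has a value in
$\{0,1\}$ and one or two \emph{beams}. A beam is a list of conditions $t=\beta$
on other switches $t$. We say that the beam, and the switch that owns it,
\emph{read} these switches. A switch may be \emph{toggled} whenever all the
conditions of at least one of its beams hold.

Let $\varphi$ be a formula with three literals in each clause. We create a switch
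$z$ for each variable, a switch $\ell$ for each occurrence of a literal, two
switches $c',c$ for each clause, and three further switches $f,p,q$. The switches
of types $\ell,c',c,f$ are called \emph{gates}. We list the following
\emph{tests}: $(g,0)$ for every gate $g$, $(c,1)$ for every clause, and $(f,1)$.
Number them $(g_i,\beta_i)$ for $i=1,\dots,r$, with indices taken modulo $r$,
and create switches $u_i,v_i$ for each. The beams are given below, one per pair
of parentheses. The ranks will determine the sizes of the channels.
\begin{center}
\begin{tabular}{llc}
switch & beams & rank\\ \hline
variable $z$ & $(p=0)$ & 1\\
occurrence $\ell$ of $z$ & $(z=1)$ & 2\\
occurrence $\ell$ of $\neg z$ & $(z=0)$ & 2\\
$f$ & $(p=1)$ & 2\\
$c'$, for a clause $\ell_1\vee\ell_2\vee\ell_3$ & $(\ell_1=1)$, $(\ell_2=1)$ & 3\\
$c$, for the same clause & $(c'=1)$, $(\ell_3=1)$ & 4\\
$u_i$ & $(g_i=\beta_i,\ v_i=0)$ & 5\\
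$v_i$ & $(u_{i+1}=1)$ & 5\\
$p$ & $(u_1=0,\dots,u_r=0)$ & 6\\
$q$ & $(v_1=1,\dots,v_r=1)$ & 6
\end{tabular}
\end{center}
The number $N$ of switches is linear in the number of clauses. In the
\emph{initial state} all values are 0. In the \emph{target state} $q=1$ and all
other values are 0.

\begin{property}\label{prop:logic}
If $\varphi$ is satisfiable, then at most $2N$ toggles lead from the initial
state to the target state. Otherwise no sequence of toggles from the initial
state ever toggles $q$.
\end{property}
\begin{proof}
Given a satisfying assignment, toggle the true variables, then $p$, then all
$u_i$ with $\beta_i=0$, and then $f$. In each clause toggle one true literal,
then $c'$ if that literal is $\ell_1$ or $\ell_2$, and then $c$. Now toggle the
remaining $u_i$, all $v_i$, and $q$. Finally undo all toggles but the last in
reverse order. This is allowed because no switch reads itself or $q$.

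Conversely, consider a sequence that stops just before the first toggle of $q$.
In its final state all $v_i$ are 1. Take the last state in which all $u_i$ are 0.
Call this state, the states after it, and the toggles between them \emph{late}.

We claim that every $u_i$ has a late toggle. Among the toggles of
$u_1,\dots,u_r,v_1,\dots,v_r$, the last cannot be a toggle of some $u_i$, since
$v_i$ would then be 0 at the end. So it toggles some $v_j$. From that moment on
$u_{j+1}=1$, so this toggle is late. Whenever $v_i$ has a late toggle, $u_{i+1}$
is 1 in a late state, and so has a late toggle. At that toggle $v_{i+1}=0$, so
$v_{i+1}$ has a late toggle as well. The claim follows by going around the cycle.

Hence each condition $g_i=\beta_i$ holds in some late state. In particular every
gate is 0 in some late state, so a gate that is 1 in a late state has a late
toggle. This applies to $f$ and to every $c$. Following the beams of $c$, and if
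necessary of $c'$, we find in every clause a literal with a late toggle.

There is no late toggle of $p$, because all $u_i$ are 0 just after any toggle
of $p$. Since $f$ has a late toggle, $p=1$ in all late states. The variables
therefore have the same values in all late states. Every literal with a late
toggle is true under these values, so they satisfy $\varphi$.
\end{proof}

\subsection{Details of the reduction}
The construction has three steps. We draw the switches as points, replace them
by a \emph{skeleton} of $O(N)$ points, and then replace some skeleton points by
chains.

\begin{property}\label{prop:layout}
The switches can be placed at distinct points, with a line called the
\emph{axis} of $s$ through each switch $s$, so that the following hold.
\begin{itemize}
\item[(L1)] The axes are distinct. The switches on the axis of $s$ are exactly
$s$ and those it reads. The switches read by one beam of $s$ lie on one ray
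from $s$, and two beams of $s$ use opposite rays.
\item[(L2)] If $s$ reads $t$, then either $\rk s>\rk t$, or $s$ has only one beam
and $t$ is the last switch along its ray.
\item[(L3)] For each $t$ there is a basis $\vd_t,\ve_t$, with $\vd_t$ parallel to
the axis of $t$, such that the axis of any switch reading $t$ has a direction
$\lambda\vd_t+\ve_t$. Here $0<\lambda<1$ if the condition is $t=1$, and
$-1<\lambda<0$ if it is $t=0$.
\end{itemize}
\end{property}
\begin{proof}
Write $(X,Y)$ for the coordinates of the plane. Put $p$ at the origin. Put the
variables near $(1,0)$, the positive literals and $f$ near $(2,1)$, and the
negative literals near $(2,-1)$, where ``near'' means within $1/100$. For each
clause put $c'$ inside the segment $\ell_1\ell_2$, and $c$ inside the segment
$c'\ell_3$. For each test choose $u_i$ on the line $X=0$ with $1<Y<2$, and let
$v_i$ be the point where the line $u_ig_i$ meets $X=3$. Put $q$ on $X=3$ below
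all the $v_i$.

We make these choices one after another. Each new point avoids the earlier
points and all lines through two of them, apart from the lines on which it is
required to lie. This excludes finitely many lines for a free point, and
finitely many positions for $c'$, $c$, the pair $u_i,v_i$, and $q$. As a result,
each collinear triple is contained in one of the sets
\[
\{\ell_1,c',\ell_2\},\quad \{c',c,\ell_3\},\quad \{u_i,g_i,v_i\},\quad
\{p,u_1,\dots,u_r\},\quad \{q,v_1,\dots,v_r\}.
\]
These sets span the axes of $c',c,u_i,p,q$. The other axes are spanned by the
pairs $\{z,p\}$, $\{\ell,z\}$, $\{f,p\}$ and $\{v_i,u_{i+1}\}$, none of which is
contained in a listed set. This gives (L1). Since $g_i$ lies between $u_i$ and
$v_i$, (L2) can be read from the table.

For (L3), take another line parallel to the axis of $t$. Mark the points where
the axes of the readers of $t$ cross it, labelling each mark with the value
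required of $t$. Some unmarked point separates the 0-marks from the 1-marks.
Indeed, for $t=p$ take the point on the line of slope $1/4$ through $p$, and for
a variable take the point on the vertical line through it. Every other switch
has at most one mark of each kind. Let $t+\ve_t$ be the separating point. Choose
$\vd_t$ so that the 1-marks are on the positive side, and make it longer than the
distance from $t+\ve_t$ to any mark.
\end{proof}

\paragraph{The skeleton.}
Choose a triangle $\Delta$ with all switches in its interior and no vertex on
an axis. Let $\delta>0$ be small. The \emph{frame} of $s$ assigns coordinates
$(x,y)$ to the point
\[
s+\delta^{\rk s}(x\,\vd_s+y\,\ve_s).
\]
The words left, right, above and below always refer to the frame of the switch
under discussion. In the frame of $s$ define $A_s=(0,1)$, $B_s=(0,-1)$, and four
\emph{corners} $(\pm2,\pm2)$.

Consider a beam of $s$, and let $t$ be the last switch along its ray. The
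\emph{cap} of the beam is the point of the ray beyond $t$ that has $|y|=3$ in the
frame of $t$. We also call it a cap of $s$. The skeleton consists of the vertices
of $\Delta$, the points $A_s$ and $B_s$, the corners, and the caps.

Next we define lines $a_s$ through $A_s$ and $b_s$ through $B_s$, along which the
chains will lie. If $s$ has two beams, both lines are parallel to its axis. If
$s$ has one beam, with last switch $t$, both lines pass through the \emph{tip} of
$s$, the point of the ray beyond $t$ with $|y|=4$ in the frame of $t$. This
tapering allows a large channel to read a small one. In the frame of $s$ the two
lines are $y=\pm(1-\kappa_s x)$ for some $\kappa_s$. The \emph{zone} of $s$ is
the convex set $Z_s=\{|y|\le 1-\kappa_s x\}$. It contains the caps of $s$ in its
interior.

A \emph{pointer} of $s$ is one of the following segments
(see Figure~\ref{fig:switch}).
\begin{itemize}
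\item The \emph{rest pointers for value 1} go from $A_s$ to $(-2,-2)$ and from
$B_s$ to $(2,2)$.
\item The \emph{rest pointers for value 0} go from $A_s$ to $(2,-2)$ and from
$B_s$ to $(-2,2)$.
\item The \emph{cap pointers} of a beam of $s$ go from $A_s$ and $B_s$ to its cap.
\end{itemize}

\begin{property}\label{prop:skeleton}
For all sufficiently small $\delta$ the following hold.
\begin{itemize}
\item[(S1)] Every pointer from $A_s$ ends strictly below $a_s$. Every skeleton
point other than $A_s$ and the caps of $s$ is strictly above $a_s$ or strictly
below the axis of $s$. The same holds for $B_s$ and $b_s$ with above and below
exchanged.
\item[(S2)] In the frame of $t$, the point $A_t$ has $0<y<2$, the point $B_t$ has
$-2<y<0$, and the caps of $t$ have $|y|<2$ and $|x|>3$. Suppose that a beam of
$s$ requires $t=\beta$. Then a segment from $A_s$ or $B_s$ to its cap has one end
with $y>2$ and one with $y<-2$, and satisfies $|x|<3$ within the strip $|y|\le2$.
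It has $A_t$ strictly on its left and $B_t$ strictly on its right if $\beta=1$,
and the reverse if $\beta=0$.
\item[(S3)] Rest pointers of different switches are disjoint. A cap pointer of a
beam of $s$ is disjoint from the rest pointers of $t\ne s$ for value $\beta$,
unless that beam requires $t=1-\beta$.
\item[(S4)] A pointer from $A_s$ and a pointer from $B_s$ are disjoint if the
$x$-coordinates of their far ends have opposite signs. A rest pointer crosses
the axis at a point whose $x$-coordinate has the same sign as that of its corner.
\end{itemize}
\end{property}
\begin{proof}
Statement (S4) is immediate. For the others let $\delta\to0$ with the layout
fixed. The \emph{box} of $t$ is the set $|x|,|y|\le5$ in its frame. It contains
the rest pointers of $t$ and shrinks to the point $t$, so the boxes become
disjoint and interior to $\Delta$. The skeleton points in the box of $t$ are
$A_t$, $B_t$, the corners, and caps $\pm3(\lambda,1)$ of some readers of $t$.
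Their coordinates in this frame do not depend on $\delta$.

The set $Z_s\cap\Delta$ lies within distance $O(\delta)$ of the axis of $s$. By
(L1), $Z_s$ eventually misses the vertices of $\Delta$ and all boxes except those
of $s$ and the switches it reads. Likewise a cap pointer of $s$ misses all boxes
except those of $s$ and the switches read by its own beam.

In the frame of $s$, the caps and the tip of $s$ move to infinity along the axis,
so $\kappa_s\to0$. All skeleton points in the box of $s$ other than $A_s,B_s$
have $|y|\ge2$. They are eventually above both $a_s$ and $b_s$ or below both, and
so outside $Z_s$.

Now let a beam of $s$ require $t=\beta$, and let $(x_t,0)$ be the point $t$ in the
frame of $s$. The lines $a_s,b_s$ pass through the two points
\[
t\pm\delta^{\rk s}(1-\kappa_sx_t)\,\ve_s ,
\]
and the cap pointers of the beam pass between these points. We have
$0<1-\kappa_sx_t\le1$. If $s$ has a tip, this factor is the distance from the tip
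to $t$ divided by the distance from the tip to $s$, which is $O(\delta^{\rk t})$
when $t$ is the last switch of the beam. So in both cases of (L2), the two points
are within $O(\delta^{1+\rk t})$ of $t$. The directions of $a_s$, $b_s$ and the
cap pointers tend to that of the axis of $s$. Hence, \emph{in the frame of $t$},
all four lines tend to the line $x=\lambda y$ given by (L3), and the part of
$Z_s$ in the box of $t$ comes arbitrarily close to this line.

Since $0<|\lambda|<1$ and the axes are distinct, the line $x=\lambda y$ contains
no skeleton point of the box except possibly a cap of $s$. Thus the only skeleton
points in $Z_s$ are $A_s$, $B_s$ and the caps of $s$. This proves (S1).

If $\beta=1$, then $x-\lambda y$ is negative along the whole rest pointer for
value 1 from $A_t$, and positive along the one from $B_t$. For $\beta=0$ and the
rest pointers for value 0 the signs are reversed. This proves (S3) and the last
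sentence of (S2). Finally, in the frame of $t$ the points $A_s,B_s$ have
$|y|\to\infty$ on one side of the axis of $t$, and the cap has $|y|\ge3$ on the
other side. Together with $|\lambda|<1$ this completes (S2).
\end{proof}

Conditions (S1)--(S4) survive small movements of the points. Keeping the frames
and axes fixed, we perturb the skeleton, translating $a_s$ with $A_s$ and $b_s$
with $B_s$. We do this so that no three skeleton points are collinear and none of
the lines $a_s,b_s$ contains a second skeleton point.

To avoid holes that are single points, we then add two skeleton points very close
to each corner and each cap, preserving these two general position conditions.
The three points form a \emph{small triangle}. At most two pointers contain the
original point, and they end there. So we can choose the small triangles to be
disjoint, to contain no other skeleton points, and to meet a pointer at most in
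its far end. The two points added to a cap also count as caps of the same beam,
but get no pointers. With this convention (S1)--(S4) still hold.

\paragraph{The chains.}
Let $m\ge5$, let $\rho>0$ be small, and let $\mathbf a_s,\mathbf b_s$ be
direction vectors of $a_s,b_s$. Replace $A_s$ by the \emph{upper chain} and $B_s$
by the \emph{lower chain} of $s$, whose points are, respectively,
\[
A_s+\frac{\rho i}{m}\,\mathbf a_s+\Big(\frac{\rho i}{m}\Big)^2\ve_s
\qquad\text{and}\qquad
B_s+\frac{\rho i}{m}\,\mathbf b_s-\Big(\frac{\rho i}{m}\Big)^2\ve_s,
\qquad i=0,\dots,m .
\]
Each chain is in convex position and bulges towards the axis. Consecutive points
are joined by \emph{chain edges}, and the two ends by the \emph{base}. The
\emph{front} of a chain edge or base is the lower side of its line for an upper
chain, and the upper side for a lower chain.

Let $P$ be the resulting point set. It has $n=2Nm+O(N)$ points. Let $R$ be the
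polygonal region bounded by $\Delta$ whose holes are the small triangles and the
convex hulls of the chains. Its vertex set is $P$. The \emph{triangle of a
pointer} is spanned by the far end of the pointer and the base of the chain at
which it starts.

As $\rho\to0$, each chain shrinks to its skeleton point, the line through any two
of its points tends to $a_s$ or $b_s$, and the triangle of a pointer shrinks to
the pointer. The skeleton is in general position, so for small $\rho$ the holes
are disjoint and Property~\ref{prop:skeleton} gives the following.
\begin{itemize}
\item[(C1)] $P$ is in general position. The orientation of a triple depends only
on the skeleton points from which its members arise, and on the order of any
members that lie in the same chain.
\item[(C2)] A point of $P$ in front of a chain edge of $s$ is a cap of $s$, or is
strictly separated from that chain by the axis of $s$. Moreover, (S2) holds with
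$A_s,B_s,A_t,B_t$ replaced by any points of their chains.
\item[(C3)] The triangle of a pointer lies in front of its base. It contains no
points of $P$ but its chain and its apex, and its interior meets no hole but the
hull of that chain. Statements (S3) and (S4) hold for the triangles of the
pointers. The two triangles with apex at the same cap meet only there.
\end{itemize}

\paragraph{The two triangulations.}
Let $Q$ be $P$ without the inner points of the chains, so that $|Q|=O(N)$. A
\emph{coarse triangulation} is a triangulation of $Q$ that contains all bases and
all sides of small triangles. Consider the triangle in front of a base. By (C1)
it contains the chain, and its apex sees the chain points in order, so we may
replace it by the fan of $m$ triangles joining the apex to the chain edges. No
triangle has two bases as sides, because bases share no endpoints. Making this
replacement for every base, and discarding the small triangles, gives a
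triangulation of $R$, which we call the \emph{refinement}.

A \emph{configuration} is a choice of one pointer for each chain such that the
triangles of the chosen pointers have disjoint interiors. By (C3), these
triangles are faces of some coarse triangulation. We fix one for each
configuration, and call its refinement the triangulation of the configuration.
By (S3) and (S4), each state of the switches gives a configuration, namely the
rest pointers for its values. Let $T_1$ and $T_2$ be the triangulations of the
initial state and the target state.

We first show that toggles are cheap.

\begin{property}\label{prop:upper}
If two states differ by an allowed toggle, then their triangulations are
$O(N^2m)$ flips apart in $R$.
\end{property}
\begin{proof}
Suppose that $s$ is toggled using a beam with cap $o$. One of the two current
rest pointers of $s$ ends on the same side of $x=0$ as $o$. Replace it by the cap
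pointer to $o$, and then do the same with the other one. By (S3), (S4) and (C3),
both steps produce configurations, since the conditions of the beam hold. Two
steps from the other state lead to the same configuration. It is thus enough to
bound the distance between two configurations that differ in the pointer of a
single chain $\alpha_0,\dots,\alpha_m$.

Apply Fact~\ref{fact:constrained} to the two coarse triangulations. Let $F$
consist of the bases, the sides of the small triangles, and the sides of the
triangles of the unchanged pointers. We obtain $O(N^2)$ flips through coarse
triangulations, none of which affects the triangle in front of any base other
than $\alpha_0\alpha_m$. A flip that does not affect the triangle in front of
$\alpha_0\alpha_m$ either is a single flip of the refinement.

Any other flip takes place in a convex quadrilateral $\alpha_0\alpha_mw'w$. Up to
reversal, it replaces $w\alpha_m$ by $w'\alpha_0$. In the refinement we replace
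$w\alpha_i$ by $w'\alpha_{i-1}$ for $i=m,\dots,1$. Each step is a flip, since
$\alpha_{i-1}\alpha_iw'w$ is convex by (C1). These $m$ flips move the fan from $w$
to $w'$ and produce the new refinement.
\end{proof}

We prove the lower bound for arbitrary triangulations of the point set $P$. A
triangulation of $R$ is regarded as one of $P$ by adding a fixed triangulation of
the holes, so that a flip sequence in $R$ is also one in $P$.

No segment between two points of $P$ crosses a chain edge. If both its ends are
in the chain, this follows from convexity. If neither is, then by (C1) the whole
chain is on one side of its line. If just one end $\alpha_j$ is in the chain,
then by (C1) every chain edge not incident to $\alpha_j$ lies on one side of its
line. Therefore each chain edge belongs to every triangulation $T$ of $P$, and
has a \emph{front triangle} in $T$.

Let $e$ be a chain edge of $s$. We define its \emph{position} in $T$, using the
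frame of $s$. If the apex of its front triangle is a cap of $s$, the position is
$-\infty$ or $+\infty$ according to the sign of the $x$-coordinate of the cap.
In this case we say that $s$ is \emph{capped} in $T$. Otherwise, by (C2), the
axis of $s$ passes through the interior of the front triangle, and the position
is the $x$-coordinate of the midpoint of their intersection. Let $\Phi_s(T)$
be the number of pairs of an upper and a lower chain edge of $s$ in which the
upper edge has strictly smaller position. By (S4), in the triangulation of a
state with $s=\beta$ we have $\Phi_s=\beta m^2$.

\begin{property}\label{prop:potential}
A flip changes $\Phi_s$ by at most $2m$. If $s$ is capped neither before nor
after the flip, the change is at most $1$.
\end{property}
\begin{proof}
By (C2), the apex of a front triangle is not in the chain of its edge. So a
triangle is the front triangle of at most one chain edge, and a flip gives new
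front triangles to at most two chain edges of $s$. Each is in $m$ pairs, which
proves the first statement.

For the second, let $J$ be the interval in which the axis meets the convex
quadrilateral of the flip. The affected edges are sides of the quadrilateral, and
their positions lie in $J$ both before and after the flip. All other positions
are unchanged. They come from interior points of other triangles, and so lie
outside $J$. Only a pair consisting of two affected edges can change its order.
\end{proof}

\begin{property}\label{prop:read}
If $s$ is capped in $T$, then $s$ has a beam such that $\Phi_t(T)=\beta m^2$ for
every condition $t=\beta$ of that beam.
\end{property}
\begin{proof}
There is an edge $h$ of $T$ from a chain point of $s$ to a cap of some beam
of $s$. Suppose that this beam requires $t=1$; the case $t=0$ is symmetric. Work
in the frame of $t$. By (C2) and (S2), $h$ cuts the strip $|y|\le2$ into a left
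part containing the upper chain of $t$ and a right part containing the lower
chain. Let $h$ cross the axis at $(x_0,0)$.

For an upper chain edge $e$ of $t$, let $o$ be the point that defines its
position, either a cap of $t$ or a point of the axis. The segment from the
midpoint of $e$ to $o$ lies in the strip. It does not meet $h$, because each of
its points is in the relative interior of $e$, is interior to a triangle of $T$,
or is a vertex other than the ends of $h$. Hence $o$ is in the left part. If $o$
is a cap, then (S2) shows that it has $x<-3$, and the position is $-\infty$. In
either case the position of $e$ is less than $x_0$. In the same way all lower
chain edges have position greater than $x_0$, so $\Phi_t(T)=m^2$.
\end{proof}

\subsection{Putting it all together}

\begin{lemma}\label{lem:main}
If $\varphi$ is satisfiable, the flip distance between $T_1$ and $T_2$ is
$O(N^3m)$. Otherwise it is at least $m^2-4m$. Both statements hold in the region
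$R$ and in the point set $P$.
\end{lemma}
\begin{proof}
The distance in $P$ is at most the distance in $R$, and the upper bound in $R$
follows from Properties~\ref{prop:logic} and~\ref{prop:upper}. It remains to
show that $\varphi$ is satisfiable if there is a flip sequence
$T_1=U_0,U_1,\dots,U_k=T_2$ in $P$ with $k<m^2-4m$.

Say that $s$ \emph{shows} $\beta\in\{0,1\}$ at time $i$ if
$\Phi_s(U_i)=\beta m^2$. Suppose that $s$ shows different values at times $i<j$,
and shows no value in between. Then $s$ is capped at some time strictly between
$i$ and $j$. Otherwise, by Property~\ref{prop:potential}, the first and last
flips of this interval would change $\Phi_s$ by at most $2m$ each and all the
others by at most 1 each, giving $m^2\le4m+k$. Choose one such time and
\emph{record} a toggle of $s$ there. Do this for all switches and all such
intervals.

Every switch shows 0 at time 0. So if $t$ shows $\beta$ at time $\tau$, then no
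toggle of $t$ is recorded at $\tau$, and the number recorded before $\tau$ is
congruent to $\beta$ modulo 2.

Starting from the initial state, perform the recorded toggles in order of time,
breaking ties arbitrarily. Consider a toggle of $s$ recorded at time $\tau$.
Since $s$ is capped in $U_\tau$, Property~\ref{prop:read} gives a beam of $s$
such that $t$ shows $\beta$ at time $\tau$ for each of its conditions $t=\beta$.
By the previous paragraph, $t$ has value $\beta$ when we toggle $s$. Thus every
toggle is allowed. As $q$ shows 1 at time $k$, it is toggled at least once, and
$\varphi$ is satisfiable by Property~\ref{prop:logic}.
\end{proof}

We must also check that the small quantities in the construction need not be too
small. The proof of the following claim is in the appendix.

\begin{claim}\label{claim:size}
The instance can be built in time polynomial in $n$, with integer coordinates
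bounded by a polynomial in $n$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Fix an integer $K\ge2/\eps$ and take $m=N^K$. Then $n=\Theta(N^{K+1})$, so the
reduction from 3SAT takes polynomial time, and $N^2=o(n^\eps)$. By
Lemma~\ref{lem:main} the distance is $O(N^2n)$ if $\varphi$ is satisfiable and
$\Omega(n^2/N^2)$ if it is not. Once $N$ exceeds a constant, the first is at most
$n^{1+\eps}$ and the second is at least $n^{2-\eps}$. An approximation within
$n^{1-\eps}$ would distinguish the two cases obtained with $\eps/3$ in place
of $\eps$.
\end{proof}

\section{Triangulations of point-sets}
Lubiw and Pathak pass from regions to point sets by repeating boundary edges
until they are too expensive to remove. We need no additional points, because the
lower bound in Lemma~\ref{lem:main} already allows every flip in $P$. The same
choice of $m$ gives the following.

\begin{theorem}\label{thm:points}
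Fix $0<\eps<1/2$. Given two triangulations of a set of $n$ points in general
position, it is NP-hard to distinguish flip distance at most $n^{1+\eps}$ from
flip distance at least $n^{2-\eps}$. Consequently, for every $\eps>0$,
approximating the flip distance within a factor of $n^{1-\eps}$ is NP-hard.
\end{theorem}

A stronger assumption determines the best ratio up to a polylogarithmic factor.
By~\cite{IPZ}, the Exponential Time Hypothesis implies that 3SAT with $M$ clauses
cannot be solved in time $2^{o(M)}$. The upper bound below is a routine
consequence of known results (compare~\cite{HOS}), and is included to show
tightness.

\begin{theorem}
For point sets and for polygons with holes, the flip distance can be approximated
within $O(n)$ in polynomial time. Under the Exponential Time Hypothesis, in
neither setting can it be approximated within $n/\log^5n$ in polynomial time.
\end{theorem}
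\begin{proof}
Let $k\le3n$ edges of the first triangulation be absent from the second. The
distance is at least $k$. A triangle of the first that is absent from the second
has one of these edges as a side, so the unshared triangles have a set $V$ of at
most $4k$ vertices. They cover the same area in both triangulations. Complete
both to triangulations of $V$ in the same way outside this area, and apply
Fact~\ref{fact:constrained} with all common edges in $F$. This gives $O(k^2)$
flips, all inside the area, and hence a ratio of $O(k)=O(n)$.

For the lower bound take $m=2^{\lceil N^{0.9}\rceil}$. Then
$n/\log^5n=O(m/N^{3.5})$. If $\varphi$ is satisfiable, an algorithm with this
ratio returns a value $O(m^2/\sqrt N)$, which is less than $m^2-4m$ for large
$N$. By Lemma~\ref{lem:main} and Claim~\ref{claim:size} it would decide 3SAT in
time $2^{O(N^{0.9})}$, where $N=O(M)$.
\end{proof}

\section{Conclusion}
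For polygons with holes and for point sets, the flip distance can be approximated
within $O(n)$, but not within $n^{1-\eps}$ unless $\mathrm{P}=\mathrm{NP}$. Our
construction uses holes to let channels read one another around cycles, and it
says nothing about simple polygons. We leave open whether simple polygons admit a
constant-factor approximation, and whether convex polygons admit a constant
ratio below 2.

\appendix
\section{Proof of Claim~\ref{claim:size}}
Call a rational number \emph{short} if its numerator and denominator are bounded
by a polynomial in $Nm$. The polynomial may grow from one stage of the
construction to the next, as there are only a constant number of stages. A fixed
rational expression in short numbers is short, and a nonzero short number is at
least inverse polynomial in absolute value.

\emph{The layout.} Each choice must avoid polynomially many lines or positions.
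We try equally spaced candidates on the prescribed segment, or a square grid of
candidates in the prescribed region. Polynomially many candidates suffice. The
size of the resulting numbers depends on the segment or region and on the
\emph{number} of things avoided, but not on their coordinates. The dependence of
segments on earlier points has constant depth: literals, then $c'$, then $c$,
then $u_i,v_i$, then $q$. So all coordinates are short, and $\Delta$ can be chosen
in the same way. Each basis $\vd_t,\ve_t$ is computed from a constant number of
extreme marks and is short too.

\emph{The parameter $\delta$.} Each requirement involves a bounded number of
points and lines. It is decided by the signs of polynomials in $\delta$ of
bounded degree with short coefficients. Unless such a polynomial is identically
zero, its lowest nonzero term dominates on an interval $(0,\delta_0]$, for one
inverse polynomial $\delta_0$ that serves for all of them. The requirements hold
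for all sufficiently small $\delta$, and therefore hold for $\delta=\delta_0$.

\emph{The perturbation and the small triangles.} Conditions (S1)--(S4) assert
strict inequalities between short numbers, or the disjointness of two segments,
whose squared distance is then short and nonzero. So they tolerate movements of
some inverse polynomial size. Within this tolerance we achieve general position
by a grid search as above. For a corner or cap $o$, extend a pointer ending at
$o$ by an inverse polynomial length. Choose the two extra points by a grid search
in a disc around the new end whose radius is smaller by a polynomial factor. All
nonzero distances and angles in the perturbed skeleton are at least inverse
polynomial, so for large enough polynomials these triangles are as required.

\emph{The parameter $\rho$.} The numbers $i/m$ are short. Each instance of
(C1)--(C3) is thus decided by signs of polynomials in $\rho$ of bounded degree
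with short coefficients, and the argument used for $\delta$ gives an inverse
polynomial $\rho$.

All points of $P$ now have short coordinates, and the orientation determinant of
every triple is short and nonzero. Scaling by a large enough polynomial and
rounding to integers preserves every orientation. It therefore preserves the
triangulations of $P$ and $R$ and the flips between them. Finally, $T_1$ and $T_2$
are found in polynomial time by greedily completing two sets of non-crossing
edges to coarse triangulations and refining them. \qed

\end{document}
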